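\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\lexe}{\stackrel{\cdot}{\le}}
\newcommand{\gexe}{\stackrel{\cdot}{\ge}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Pem}{P_{\mathrm{e}|m}}
\newcommand{\ttrc}{\tau_{\mathrm{trc}}}
\newcommand{\tauex}{\tau_{\mathrm{ex}}}

\begin{document}
\title{A Simple Derivation of the Error Exponents\\ of Dirty-Paper Coding}
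\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tamir and Merhav on the random coding
exponent, the typical random code (TRC) exponent and the expurgated exponent of
dirty-paper coding. All three achievability statements follow from one union
bound on an ensemble average and from Markov's inequality. The proof needs no
concentration uniformly over a sphere, no quantization, and no Gaussian
integration in $n$ dimensions, and it treats spherical and Gaussian
interference together. We also prove the matching lower bounds on the error
probability for the random coding and TRC exponents. These bounds are part of
the statement of the theorem, but not of its original derivation.
\end{abstract}

\section{Introduction}

The capacity of a channel whose state sequence is known in advance to the
encoder was found by Gel'fand and Pinsker \cite{GP}. Costa \cite{Costa} showed
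that in the Gaussian case, the \emph{dirty-paper channel} (DPC), the
interference causes no loss in capacity. Random coding exponents for such
models were obtained in \cite{LMK,MW,SM}, and second-order rates in
\cite{Scarlett}.

At low rates, the average error probability of an ensemble is dominated by rare
codes, and the \emph{typical random code} (TRC) does better. Its exponent was
found by Barg and Forney \cite{BF} for the binary symmetric channel and by
Merhav \cite{Merhav} for discrete memoryless channels. Dual-domain bounds and
concentration results appear in \cite{CGF,TCFG}.

Tamir and Merhav \cite{TM} brought these two subjects together. Their main
theorem \cite[Theorem 1]{TM} gives the random coding and TRC exponents of a
spherical binning scheme for the DPC, and a lower bound on its expurgated
exponent.\footnote{We refer throughout to the arXiv version of \cite{TM}. Its
separate results on finite alphabets are not considered here.} Theirs is the
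only derivation that we know. It bounds the error probability of a \emph{fixed}
good code, so it must first show that most codes behave well for every
interference vector and every channel output simultaneously. This takes two
double-exponential estimates and a quantization of the sphere with $n^{2(n-1)}$
points. It continues with the law of the transmitted index, an $n$-dimensional
Chernoff integral, volumes of conditional type classes, and an enumeration of
codeword pairs. For the details of the enumeration and of the expurgation, it
refers to other papers.

We avoid the analysis of a fixed code. We average the error probability over
the ensemble, restricted to the event that no codeword of the transmitted bin
is too strongly correlated with a codeword of another bin. Under this average,
the law of the transmitted codeword is known exactly and the competitors are
independent of it, so the union bound suffices. The three exponents correspond
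to three choices of the correlation cutoff. The pairwise event in the union
bound depends on a few independent scalars, so its exponent is a
finite-dimensional minimum. The formula of \cite{TM} is the Lagrange dual of
this minimum, and is obtained by solving two linear equations.

Several ingredients are borrowed. The requirement that a wrong codeword exceed
the typical best score of the other codewords, and the splitting of the error
event into disjoint pairwise events, come from \cite{Merhav,TM}. Our minimum
\eqref{Phi} is a Gaussian analogue of the formula in \cite{Merhav}. Describing
typical codes by first and second moments of pair counts follows \cite{BF}. The
expurgation step is Gallager's \cite{Gallager}, and the reduction by spherical
symmetry goes back to Shannon \cite{Shannon}. The symmetry argument for the
selected codeword is standard; see \cite{Scarlett}. Convexifying a quadratic
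program by adjusting signs and squaring the variables is a known device in
optimization \cite{BT,KK}.

Section 2 fixes the notation. Section 3 describes the coding scheme and states
the theorem, and Section 4 proves it. Two finite-dimensional lemmas are proved
in the appendices.

\section{Notation Conventions}

Vectors are columns and are set in bold face, and logarithms are natural. For
positive sequences, $a_n\lexe b_n$ means $a_n\le e^{o(n)}b_n$. The relation
$\gexe$ is its reverse, and $\doteq$ means that both hold. Inequalities that
involve the block length $n$ are asserted for all sufficiently large $n$. For
$|x|<1$ and $h,h'>0$, let
\[
\bar{x}=\sqrt{1-x^2},\qquad \iota(x)=-\tfrac12\ln(1-x^2),\qquad
D(h\|h')=\frac12\left[\frac{h}{h'}-\ln\frac{h}{h'}-1\right].
\]

The inner product of a uniformly distributed unit vector in $\reals^n$ with a
fixed unit vector has the well-known density
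\begin{equation}\label{density}
c_ne^{-(n-3)\iota(x)},\quad |x|<1,\qquad\mbox{where }\tfrac12\le c_n\le\sqrt n .
\end{equation}
Let $\kappa_n(x)$ be the probability that the square of this inner product is
at least $x$. This function decreases continuously from $1$ to $0$ on $[0,1]$,
and \eqref{density} gives $\kappa_n(x)\doteq(1-x)^{n/2}$ for fixed $x\in[0,1)$.
By monotonicity, for $\theta>0$,
\begin{equation}\label{cap}
\kappa_n(x_n)\doteq e^{-n\theta}\quad\Longrightarrow\quad x_n\to1-e^{-2\theta}.
\end{equation}

\section{Error Exponents of Dirty-Paper Coding}

\subsection{Setup, Preliminaries, and Objectives}\label{setup}

The channel is $\bY=\bX+\bS+\bZ$, with power constraint $\|\bX\|^2\le nP$ and
independent noise $\bZ\sim\mathcal N(0,\sigma^2I_n)$. Only the encoder knows
the interference, which we write as $\bS=\sqrt{n\hQ}\,\bs$ with $\|\bs\|=1$.
Fix $Q>0$. In the \emph{spherical model}, $\hQ>0$ is a constant and $\bs$ is
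uniform. In the \emph{Gaussian model}, $\bS\sim\mathcal N(0,QI_n)$, so that
$\bs$ is uniform and independent of the random variable $\hQ$.

Given a rate $R\ge0$ and a design parameter $\alpha\in[0,1]$, not both
zero,\footnote{The setup of \cite{TM} has $\alpha>0$. When $R=\alpha=0$, two of
the ranges of minimization in the theorem are empty.} put
\[
W=P+\alpha^2Q,\qquad \rho_0=\alpha\sqrt{Q/W},\qquad
I_{US}=\iota(\rho_0)=\tfrac12\ln\frac WP,\qquad R_1=R+I_{US}.
\]
The code has one bin for each of $M_1$ equiprobable messages, where $M_1\ge2$
and $M_1\doteq e^{nR}$. Each bin contains
$M_2=\lceil e^{n(I_{US}+\delta)}\rceil$ codewords. The $M=M_1M_2$ codewords
$\bu_k$ are independent and uniform on the unit sphere; those of \cite{TM} are
$\sqrt{nW}\bu_k$. There are $N=M-M_2$ codewords outside any given bin.

Call $\bu$ \emph{admissible} if $\rho_0\le\bu^T\bs\le\rho_0+\epsilon$. The
encoder picks $\bu$ uniformly among the admissible codewords in the bin of the
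message. If there is none, we count an error. Otherwise, it sends
$\bX=\sqrt n(\sqrt W\bu-\alpha\sqrt Q\bs)$, for which admissibility gives
$\|\bX\|^2\le nP$. The normalized output is
\begin{equation}\label{output}
\by=\bY/\sqrt n=\bw+\bZ/\sqrt n,\qquad \bw=\sqrt W\bu+c\,\bs,\qquad
c=\sqrt{\hQ}-\alpha\sqrt Q .
\end{equation}
The maximum mutual information decoder returns the bin of the codeword that
maximizes $|\bu_k^T\by|$, with ties resolved by the smallest index.

In \cite{TM}, the slacks $\epsilon$ and $\delta$ are arbitrarily small. We take
them to be any sequences that tend to zero and satisfy
$\epsilon,\delta\ge n^{-1/2}$.\footnote{This also covers letting $n\to\infty$
first, with upper or lower limits, and $\epsilon,\delta\to0$ afterwards. Indeed,
a violation along $(\epsilon_j,\delta_j)\to0$ would give a violation for
sequences that stay long enough at each $(\epsilon_j,\delta_j)$. The upper end
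of the window is written as $(1+\epsilon)\rho_0$ in \cite{TM}, which amounts to
renaming $\epsilon$.} Then $M\doteq N\doteq e^{nR_1}$. Let $\beta$ be the
probability of admissibility when one of $\bu,\bs$ is fixed and the other is
uniform. Integrating \eqref{density} over $[\rho_0,\rho_0+1/n]$ gives
\begin{equation}\label{cover}
M_2\beta\ge e^{\sqrt n-O(1)}/n\ge n^2 .
\end{equation}

For a given code, let $\Pem$ be the error probability of message $m$, and let
$\Pe$ be its average over $m$. The objects of interest are
\[
\mathsf E_{\mathrm r}(R)=\lim_{n\to\infty}-\frac1n\ln\E[\Pe],\qquad
\mathsf E_{\mathrm{trc}}(R)=\lim_{n\to\infty}-\frac1n\E[\ln\Pe],
\]
and, for a sequence of codes $\mathscr C$,
\[
\mathsf E_{\mathrm{ex}}(\mathscr C)=\liminf_{n\to\infty}-\frac1n\ln\max_m\Pem .
\]

\subsection{Statement of the Main Result}

The following quantities are those of \cite[Subsection 3.2]{TM}. For
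$\rho,\varrho\in(-1,1)$ and $0\le p\le q$, let
\begin{gather*}
z=1-e^{-2R_1},\qquad a=W+c\,\alpha\sqrt Q,\qquad b=\rho W+c\,\varrho\sqrt W,\\
\mu=1+(q-p)z,\qquad \Delta=(\mu+p)(\mu-q)+\rho^2pq,\\
L(\rho,\varrho)=-\tfrac12\ln(1-\rho^2-\varrho^2-\rho_0^2+2\rho\varrho\rho_0),
\end{gather*}
and
\begin{align}
E(\rho,\varrho,p,q)&=\frac12\ln\mu+\frac1{2\sigma^2\mu}\bigg[(q-p)z(P+\hQ)
\nonumber\\
&\qquad\qquad+\frac{\mu(pa^2-qb^2)-pq(a^2-2\rho ab+b^2)}{W\Delta}\bigg],
\label{Epq}\\
E_0(R,\hQ,\alpha,\rho)&=\inf_\varrho\Big\{\sup_{0\le p\le q,\ \Delta>0}
E(\rho,\varrho,p,q)+L(\rho,\varrho)\Big\}-\ln\frac WP-R.\label{E0}
\end{align}
The infimum is over those $\varrho$ for which the argument of the logarithm in
$L$ is positive. (In \cite{TM} it may also vanish. This changes nothing, since
then $L=\infty$, while the supremum is non-negative.) For $0<\tau\le1$, define
\[
\mathcal E(\tau)=
\begin{cases}
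\displaystyle\inf_{\rho^2<\tau}E_0(R,\hQ,\alpha,\rho)
&\mbox{in the spherical model,}\\[2ex]
\displaystyle\inf_{\hQ>0}\Big\{\inf_{\rho^2<\tau}E_0(R,\hQ,\alpha,\rho)
+D(\hQ\|Q)\Big\}&\mbox{in the Gaussian model.}
\end{cases}
\]
Finally, let
\begin{align*}
\ttrc&=1-(P/W)^2e^{-4R}=1-e^{-4R_1},\\
\tauex&=1-(P/W)^2e^{-2R}=1-e^{-2(R_1+I_{US})}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{TM}}]\label{main}
For the scheme of Subsection \ref{setup}, under either model of the
interference, the limits $\mathsf E_{\mathrm r}(R)$ and
$\mathsf E_{\mathrm{trc}}(R)$ exist, and
\[
\mathsf E_{\mathrm r}(R)=\mathcal E(1),\qquad
\mathsf E_{\mathrm{trc}}(R)=\mathcal E(\ttrc).
\]
Moreover, some sequence $\mathscr C$ of codes of rate $R$ satisfies
$\mathsf E_{\mathrm{ex}}(\mathscr C)\ge\mathcal E(\tauex)$.
\end{theorem}

\noindent\textbf{Discussion.}
Since $\alpha$ is arbitrary, each exponent may be maximized over it. The
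cutoffs have a simple meaning. The whole code contains about $MN$ pairs of
codewords from different bins, and their largest squared correlation is about
$\ttrc$. A single bin takes part in $M_2N$ such pairs, and their largest
squared correlation is about $\tauex$.

The derivation in \cite{TM} concerns upper bounds on the error probability. It
is replaced here by Parts 1 and 2 of Subsection \ref{derivation}, which use only
Lemma \ref{laplace}(a) and the first two steps of Appendix B. The rest of the
proof shows that the first two exponents are exact. It also shows that
$-\frac1n\ln\Pe\to\mathcal E(\ttrc)$ in probability.

\section{Proof of Theorem \ref{main}}

We write the proof for the Gaussian model. For the spherical model, treat $\hQ$
as a constant rather than a coordinate, and omit the term $D(\hQ\|Q)$.

\subsection{Preparatory Steps}

\noindent\textbf{1. An experiment with two codewords}

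Let $\bu$ and $\bv$ be independent uniform unit vectors. Given these, draw
$(\bS,\bZ)$ from its law conditioned on $\bu$ being admissible, and define
$\by$ by \eqref{output}. We call this the \emph{pair experiment}. In the
orthonormal frame obtained from $\bu,\bv,\bs$ by the Gram--Schmidt process,
\begin{equation}\label{frame}
\bu=(1,0,0)^T,\qquad \bv=(\rho,\bar\rho,0)^T,\qquad
\bs=(r,\ \bar r\,t,\ \bar r\,\bar t\,)^T,
\end{equation}
where $r\in[\rho_0,\rho_0+\epsilon]$. Let $\bg\in\reals^3$ consist of the
coordinates of $\bZ/\sqrt n$ in this frame, and let $h$ be the squared norm of
its remaining component. With $\bxi=\bw+\bg\in\reals^3$, we have
\[
\bu^T\by=\bu^T\bxi,\qquad \bv^T\by=\bv^T\bxi,\qquad \|\by\|^2=\|\bxi\|^2+h .
\]

Given $(\bu,\bv,r,\hQ)$, the vector $(\bs-r\bu)/\bar r$ is uniform on the unit
sphere orthogonal to $\bu$. The noise is isotropic and independent of the
frame. Hence $r,t,\bg,h,\hQ$ are independent of each other and of $(\bu,\bv)$.
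The variables $\rho$ and $t$ have the density \eqref{density} in dimensions $n$
and $n-1$, respectively. Also, $\bg\sim\mathcal N(0,\sigma^2I_3/n)$,
$nh/\sigma^2\sim\chi^2_{n-3}$ and $n\hQ/Q\sim\chi^2_n$. Thus, for $n\ge4$, the
vector
\[
\omega=(\rho,t,\bg,h,\hQ)\in\Omega=(-1,1)^2\times\reals^3\times(0,\infty)^2
\]
has a density proportional to $\varphi(\omega)e^{-nJ(\omega)}$, where
$\varphi=\bar\rho^{\,-3}\,\bar t^{\,-4}h^{-5/2}\hQ^{-1}$ and
\[
J(\omega)=\iota(\rho)+\iota(t)+\frac{\|\bg\|^2}{2\sigma^2}+D(h\|\sigma^2)
+D(\hQ\|Q).
\]

\medskip
\noindent\textbf{2. The exponent of the pairwise event}

Consider the margin by which $\bv$ beats both $\bu$ and a threshold $\zeta$,
\[
\Gamma(\omega,r,\zeta)=|\bv^T\by|-\max\big\{|\bu^T\by|,\ \sqrt\zeta\,\|\by\|\big\}.
\]
This is a continuous function of $(\omega,r,\zeta)$ that does not depend on
$n$. For $0<\tau\le1$, define the finite quantity
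\begin{equation}\label{Phi}
\Phi(\tau)=\inf\{J(\omega):\ \Gamma(\omega,\rho_0,z)\ge0,\ \rho^2<\tau\}.
\end{equation}
The next two lemmas are proved in Appendices A and B. The first is an instance
of Laplace's method, and the second is an instance of Lagrange duality.

\begin{lemma}\label{laplace}
Let $z_n\to z$ and $\tau_n\to\tau\in(0,1]$. In the pair experiment:
\begin{enumerate}
\item[(a)] $\pr\{\Gamma(\omega,r,z_n)\ge0,\ \rho^2\le\tau_n\}\lexe
e^{-n\Phi(\tau)}$.
\item[(b)] For every $\eta>0$, there is a fixed open box
$B=B_1\times B_2\subset\Omega$, where $B_1\subset(-\sqrt\tau,\sqrt\tau)$ is the
range of $\rho$, such that $\pr\{\omega\in B\}\gexe e^{-n[\Phi(\tau)+\eta]}$
and, for large $n$, $\omega\in B$ implies $\Gamma(\omega,r,z_n)>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{duality}
For every $\tau\in(0,1]$, we have $\Phi(\tau)-R_1=\mathcal E(\tau)$.
\end{lemma}

\subsection{Derivation}\label{derivation}

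\noindent\textbf{1. A union bound}

Let $\tau_n\to\tau\in(0,1]$, and let $\mathcal H_m$ be the event that
$(\bu_k^T\bu_l)^2\le\tau_n$ for all $k$ inside bin $m$ and all $l$ outside it.
Define $z_n$ by $N\kappa_n(z_n)=n^2$, so that $z_n\to z$ by \eqref{cap}. Send
message $m$ with a random code. If $\mathcal H_m$ holds and an error occurs,
then one of the following happens.
\begin{enumerate}
\item[(i)] Bin $m$ has no admissible codeword.
\item[(ii)] A codeword $\bu$ is selected, and every codeword $\bv$ outside bin
$m$ has $(\bv^T\by)^2<z_n\|\by\|^2$.
\item[(iii)] A codeword $\bu$ is selected, and some codeword $\bv$ outside bin
$m$ has $(\bv^T\by)^2\ge\max\{(\bu^T\by)^2,z_n\|\by\|^2\}$ and
$(\bu^T\bv)^2\le\tau_n$.
\end{enumerate}
Indeed, if (i) and (ii) fail, then the decoded codeword satisfies (iii).

For every value of $\bS$, event (i) has probability
$(1-\beta)^{M_2}\le e^{-n^2}$, by \eqref{cover}. Given $\bS$ and the complement
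of (i), the selected $\bu$ is uniform on the admissible part of the sphere,
because the codewords are independent and uniform. Thus $(\bu,\bS)$ is
distributed as an independent pair conditioned on admissibility, exactly as in
the pair experiment. The $N$ codewords outside bin $m$ are independent of
$(\bu,\bS,\bZ)$. Hence (ii) has probability at most
$(1-\kappa_n(z_n))^N\le e^{-n^2}$, and the union bound applied to (iii) gives
\begin{equation}\label{union}
\E\big[\Pem\,\IND\{\mathcal H_m\}\big]\le\gamma_n:=
2e^{-n^2}+N\,\pr\{\Gamma(\omega,r,z_n)\ge0,\ \rho^2\le\tau_n\}.
\end{equation}
By Lemmas \ref{laplace}(a) and \ref{duality},
$\gamma_n\lexe e^{-n\mathcal E(\tau)}$.

\medskip
\noindent\textbf{2. Three choices of the cutoff}

\emph{Random coding.} Take $\tau_n=1$. Then $\mathcal H_m$ always holds, and
$\E[\Pe]\lexe e^{-n\mathcal E(1)}$.

\emph{Typical codes.} Choose $\tau_n$ such that $MN\kappa_n(\tau_n)=1/n$. Then
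$\tau_n\to\ttrc$ by \eqref{cap}, and the event
$\mathcal H=\bigcap_m\mathcal H_m$ fails with probability at most $1/n$. By
\eqref{union}, $\E[\Pe\IND\{\mathcal H\}]\le\gamma_n$, so Markov's inequality
gives $\pr\{\Pe>n\gamma_n\}\le2/n$. Since $-\ln\Pe\ge0$ for every code,
\[
\liminf_{n\to\infty}-\frac1n\E[\ln\Pe]\ge\mathcal E(\ttrc).
\]

\emph{Expurgation.} Start with twice as many bins, which does not change the
rate, and choose $\tau_n$ such that $M_2N\kappa_n(\tau_n)=1/n$. Then
$\tau_n\to\tauex$, and each $\mathcal H_m$ fails with probability at most
$1/n$. As before, $\pr\{\Pem>n\gamma_n\}\le2/n$ for each $m$. Hence there is a
code in which at least half of the messages have $\Pem\le n\gamma_n$. Keep the
bins of such a half. The encoder of each remaining message is unchanged, and
its codewords have fewer competitors. Therefore
$\max_m\Pem\le n\gamma_n\lexe e^{-n\mathcal E(\tauex)}$.

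\medskip
\noindent\textbf{3. Exactness of the random coding exponent}

Now define $z_n$ by $M\kappa_n(z_n)=1/n$, so that again $z_n\to z$. Fix $\tau$
and $\eta$, and take the box $B$ of Lemma \ref{laplace}(b). For a given code,
let $\mathsf P_k$ be the law of $(\bS,\bZ)$ conditioned on $\bu_k$ being
admissible. For $k$ and $l$ in different bins, form $\by$ and
$\omega=\omega_{kl}$ from $(\bu,\bv)=(\bu_k,\bu_l)$. Let $\mathcal F_{kl}$ be
the event that
\begin{itemize}
\item at least $nM_2\beta$ other codewords in the bin of $k$ are admissible, or
\item some $j\ne k,l$ has $(\bu_j^T\by)^2\ge z_n\|\by\|^2$.
\end{itemize}
For fixed $(\bu_k,\bu_l,\bS,\bZ)$, the probability of $\mathcal F_{kl}$ over
the other codewords is at most $2/n$, by Markov's inequality and the union
bound.

With probability $\beta/M_1$, the message is the bin of $k$ and $\bu_k$ is
admissible. Outside $\mathcal F_{kl}$, the encoder then selects $\bu_k$ with
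probability at least $1/(2nM_2\beta)$. If, in addition, $\omega_{kl}\in B$,
then the decoder selects $\bu_l$. The error events ``$k$ is selected and $l$ is
decoded'' are disjoint. Summing over the $MN$ ordered pairs from different bins
gives
\begin{equation}\label{lower}
\Pe\ge\frac{T-T'}{2nM},\qquad
T=\sum_{k,l}\mathsf P_k\{\omega_{kl}\in B\},\qquad
T'=\sum_{k,l}\mathsf P_k\{\omega_{kl}\in B,\ \mathcal F_{kl}\}.
\end{equation}
Here $\E[T']\le\frac2n\E[T]$, and by the two lemmas,
\begin{equation}\label{mean}
\E[T]/M=N\,\pr\{\omega\in B\}\gexe e^{-n[\mathcal E(\tau)+\eta]}.
\end{equation}
Take expectations in \eqref{lower} with $\tau=1$, and let $\eta\to0$. Together
with Part 2, this proves $\mathsf E_{\mathrm r}(R)=\mathcal E(1)$.

\medskip
\noindent\textbf{4. Exactness of the TRC exponent}

Take $\tau=\ttrc$ in Part 3. The coordinates of $\omega$ other than $\rho$ are
independent of $(\bu,\bv)$. Hence $T$ is a deterministic multiple of the number
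$\nu$ of unordered pairs from different bins with $\bu_k^T\bu_l\in B_1$. Since
$\iota(\rho)<2R_1$ on $B_1$, \eqref{density} shows that
$\E[\nu]=\frac12MN\,\pr\{\rho\in B_1\}\to\infty$. The inner products of two
distinct pairs are independent; if the pairs share a codeword, condition on it
and use rotational invariance. Thus $\mathrm{Var}(\nu)\le\E[\nu]$. By the
inequalities of Chebyshev and Markov, $T/\E[T]\to1$ and $T'/\E[T]\to0$ in
probability. Now \eqref{lower} and \eqref{mean} yield
\begin{equation}\label{whp}
\pr\Big\{-\frac1n\ln\Pe\le\mathcal E(\ttrc)+2\eta\Big\}\to1.
\end{equation}

To pass to expectations, it suffices to bound $-\frac1n\ln\Pe$ uniformly over
all codes. There is a constant $A$ such that
$(\sqrt P+\sqrt{\hQ})^2\le A$ with probability at least $1/2$. On this event,
$\|\bY-\bX-\bS\|^2\le2\|\bY\|^2+2nA$. The conditional density of $\bY$ is then
at least $2^{-n/2}e^{-nA/\sigma^2}$ times the density of
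$\mathcal N(0,\frac{\sigma^2}2I_n)$, whatever the message. With an output that
is independent of the message, a decoder errs with probability
$1-1/M_1\ge1/2$. Hence every code has $\Pe\ge\frac142^{-n/2}e^{-nA/\sigma^2}$.
It follows from \eqref{whp} that
\[
\limsup_{n\to\infty}-\frac1n\E[\ln\Pe]\le\mathcal E(\ttrc)+2\eta .
\]
Letting $\eta\to0$ completes the proof.\hfill$\Box$

\section*{Appendix A - Proof of Lemma \ref{laplace}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The function $J$ is continuous on $\Omega$, has compact sublevel sets, and has
minimum zero. The function $\varphi$ is positive and continuous, and
$\varphi e^{-4J}$ is integrable. For every $x\ge0$ and every non-empty open set
$B\subset\Omega$,
\begin{equation}\label{lap}
\int_{\{J\ge x\}}\varphi e^{-nJ}\le e^{-(n-4)x}\int_\Omega\varphi e^{-4J},
\qquad
\int_B\varphi e^{-nJ}\gexe e^{-n\inf_BJ},
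\end{equation}
where the second bound follows by restricting to small balls. Taking $x=0$ and
$B=\Omega$ shows that the normalizing constant of the density of $\omega$ is
$e^{o(n)}$.

Next, the infimum \eqref{Phi} is the same whether its two constraints are weak
or strict. To see this, take a point with $\Gamma(\omega,\rho_0,z)\ge0$ and
$\rho^2\le\tau$. Add $\lambda\bv$ to $\bg$, where $\lambda\ne0$ is small and
$\lambda\bv^T\by\ge0$. Then $|\bv^T\by|$ grows by $|\lambda|$, while the
maximum in $\Gamma$ grows by at most $|\lambda|\max\{|\rho|,\sqrt z\}<|\lambda|$.
So $\Gamma$ becomes positive. Shrinking $\rho$ slightly keeps it positive and
makes $\rho^2<\tau$. Both changes affect $J$ arbitrarily little.

(a) Let $x_n$ be the infimum of $J$ over all $\omega$ such that
$\rho^2\le\tau_n$ and $\Gamma(\omega,r,z_n)\ge0$ for some
$r\in[\rho_0,\rho_0+\epsilon]$. Along any subsequence on which $x_n$ is
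bounded, near-minimizers have a limit point in $\Omega$, by compactness. This
point satisfies $\rho^2\le\tau$ and $\Gamma(\omega,\rho_0,z)\ge0$. Hence
$\liminf x_n\ge\Phi(\tau)$, and the first bound in \eqref{lap} gives the claim.

(b) Choose a point with $J(\omega)<\Phi(\tau)+\eta$, $\rho^2<\tau$ and
$\Gamma(\omega,\rho_0,z)>0$. By continuity, the last two inequalities persist
on a small box $B$ around it, for all $(r,\zeta)$ near $(\rho_0,z)$. The second
bound in \eqref{lap} gives the claim.\hfill$\Box$

\section*{Appendix B - Proof of Lemma \ref{duality}}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Step 1: Matching the variables}

Fix $\hQ$ and $\rho$, and set $r=\rho_0$ in \eqref{frame}. Put
$\varrho=\bv^T\bs=\rho\rho_0+\bar\rho\,\bar\rho_0t$. Then
\[
1-\rho^2-\varrho^2-\rho_0^2+2\rho\varrho\rho_0=(1-\rho^2)(1-\rho_0^2)(1-t^2).
\]
So $t\in(-1,1)$ parametrizes the range of $\varrho$ in \eqref{E0}, and
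$L=\iota(\rho)+I_{US}+\iota(t)$. Writing $E(t)$ for the supremum in \eqref{E0},
we get
\begin{equation}\label{E0t}
E_0(R,\hQ,\alpha,\rho)+R_1=\inf_t\{\iota(\rho)+\iota(t)+E(t)\}.
\end{equation}
From \eqref{output}, we also have
\begin{equation}\label{ab}
\bu^T\bw=a/\sqrt W,\qquad \bv^T\bw=b/\sqrt W,\qquad \|\bw\|^2=P+\hQ .
\end{equation}

In \eqref{Phi}, the minimization over $(\bg,h)$ has the value
$F(t)=\inf\{f:\ f_1\le0,\ f_2\le0\}$, where, for $\bxi\in\reals^3$ and $h>0$,
\begin{gather*}
f=\frac{\|\bxi-\bw\|^2}{2\sigma^2}+D(h\|\sigma^2),\\
f_1=(\bu^T\bxi)^2-(\bv^T\bxi)^2,\qquad f_2=z(\|\bxi\|^2+h)-(\bv^T\bxi)^2 .
\end{gather*}
We must show that replacing $E(t)$ by $F(t)$ does not change the infimum in
\eqref{E0t}. Since $\iota$ is even, it suffices to prove
\begin{equation}\label{sandwich}
\min\{F(t),F(-t)\}\le E(t)\le F(t).
\end{equation}

\subsection*{Step 2: The Lagrangian}

For $0\le p\le q$, let $G=\mu I_3+p\bu\bu^T-q\bv\bv^T$ and
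\[
\Lambda_{p,q}=f+\frac{pf_1+(q-p)f_2}{2\sigma^2}
=\frac{\bxi^TG\bxi-2\bw^T\bxi+\|\bw\|^2}{2\sigma^2}+D(\mu h\|\sigma^2)
+\frac12\ln\mu .
\]
The matrix $G$ has determinant $\mu\Delta$, and its quadratic form is positive
definite on the plane orthogonal to $\bv$. So $G$ is positive definite if and
only if $\Delta>0$. In that case, $\Lambda_{p,q}$ is minimized at
$h=\sigma^2/\mu$ and $G\bxi=\bw$, with value
$\frac12\ln\mu+(\|\bw\|^2-\bw^T\bxi)/(2\sigma^2)$. Multiply $G\bxi=\bw$ by
$\bu^T$, $\bv^T$ and $\bw^T$, and use \eqref{ab}:
\begin{gather*}
\begin{pmatrix}\mu+p&-\rho q\\ \rho p&\mu-q\end{pmatrix}
\begin{pmatrix}\bu^T\bxi\\ \bv^T\bxi\end{pmatrix}
=\frac1{\sqrt W}\begin{pmatrix}a\\ b\end{pmatrix},\\
\mu\,\bw^T\bxi=\|\bw\|^2-\frac{pa\,\bu^T\bxi-qb\,\bv^T\bxi}{\sqrt W}.
\end{gather*}
By Cramer's rule, the last fraction equals
$[\mu(pa^2-qb^2)-pq(a^2-2\rho ab+b^2)]/(W\Delta)$. Comparison with \eqref{Epq}
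gives
\begin{equation}\label{dual}
\min_{\bxi,h}\Lambda_{p,q}=E(\rho,\varrho,p,q)\qquad\mbox{whenever }\Delta>0 .
\end{equation}
Since $\Lambda_{p,q}\le f$ at feasible points, $E(t)\le F(t)$. This already
gives $\Phi(\tau)-R_1\ge\mathcal E(\tau)$, which is all that achievability
requires.

\subsection*{Step 3: The reverse inequality}

A superscript $+$ on a vector denotes its entrywise absolute value. Let
$f^+,f_1^+,f_2^+$ and $\Lambda^+_{p,q}$ be the functions above with $\bv,\bw$
replaced by $\bv^+,\bw^+$, and with $\bxi$ restricted to have non-negative
entries. Let $F^+\ge0$ be the corresponding constrained infimum.

First, $\min\{F(t),F(-t)\}\le F^+$. Indeed, take a feasible point of the new
problem. Give $\xi_1$ and $\xi_3$ the signs of $w_1$ and $w_3$, and choose the
sign of $\xi_2$ so that $\rho\,\xi_1\xi_2\ge0$. Replacing $t$ by $-t$ changes
only the sign of $w_2$, so for one of $\pm t$ we have $w_2\xi_2\ge0$. This
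gives a feasible point of the original problem with the same objective value.

Second, the new problem is convex in the variables
$(x_1,x_2,x_3,h)=(\xi_1^2,\xi_2^2,\xi_3^2,h)$. The terms
$(\sqrt{x_i}-|w_i|)^2$ and $D(h\|\sigma^2)$ are convex, the term
\[
\big((\bv^+)^T\bxi\big)^2=\rho^2x_1+\bar\rho^{\,2}x_2+2|\rho|\bar\rho\sqrt{x_1x_2}
\]
is concave, and all other terms are linear. Both constraints are strict at
$\bxi=\bv^+$ with $h$ small.

We use the Lagrange multiplier theorem \cite[Section 8.3, Theorem 1]{Luenberger}.
It concerns a convex function on a convex set, minimized under finitely many
convex inequality constraints that hold strictly at some point. If the infimum
is finite, then for some non-negative multipliers the Lagrangian is at least
this infimum on the whole set. Thus $\Lambda^+_{p,q}\ge F^+$ for some
$0\le p\le q$.

For any $\bxi\in\reals^3$, we have $\bw^T\bxi\le(\bw^+)^T\bxi^+$ and
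$|\bv^T\bxi|\le(\bv^+)^T\bxi^+$. Hence
$\Lambda_{p,q}(\bxi,h)\ge\Lambda^+_{p,q}(\bxi^+,h)\ge F^+$. For $0<\lambda<1$,
it follows that
\[
\Lambda_{\lambda p,\lambda q}=\lambda\Lambda_{p,q}+(1-\lambda)f
\ge\lambda F^++(1-\lambda)\frac{\|\bxi-\bw\|^2}{2\sigma^2}.
\]
The quadratic part of $\Lambda_{\lambda p,\lambda q}$ is therefore positive
definite, so $\Delta>0$ at $(\lambda p,\lambda q)$. By \eqref{dual},
$E(t)\ge\lambda F^+$. Letting $\lambda\to1$ proves \eqref{sandwich}.\hfill$\Box$

\end{document}
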